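\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\dR{{\mathbb R}}
\def\dC{{\mathbb C}}
\def\dN{{\mathbb N}}
\def\dZ{{\mathbb Z}}
\def\cP{{\mathcal P}}
\def\ft{{\mathfrak t}}

\begin{document}

\title[Comparison of $\delta$- and $\delta'$-Interactions]
{On the Sharp Comparison of Schr\"odinger Operators with
$\delta$- and $\delta'$-Interactions on Lipschitz Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare Schr\"odinger operators with a $\delta$-interaction of strength $\alpha$ and a $\delta'$-interaction of strength $\beta$ on the boundary of a Lipschitz partition of $\dR^d$. J.~Behrndt, P.~Exner and V.~Lotoreichik proved that the spectra of these operators are ordered if $\alpha\beta\le 4\sin^2(\pi/\chi)$, where $\chi$ is the chromatic number of the partition. The optimal bound was known only for $\chi=2$. We show that it equals $2\chi/(\chi-1)$ for all $\chi$. More precisely, for $d\ge3$ we find the optimal bound for every adjacency graph: it is given by the same formula with the vector chromatic number in place of $\chi$. In particular, the best bound valid for all partitions is $8/3$ in the plane and $2$ in higher dimensions.
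\end{abstract}

\maketitle

\section{Introduction}

Let $\cP=\{\Omega_k\}_{k=1}^n$, $n\ge2$, be a Lipschitz partition of $\dR^d$, $d\ge2$, that is, a family of disjoint Lipschitz domains whose closures cover $\dR^d$ (see \cite[Section 2.2]{BEL}). Put
\[
\Sigma:=\bigcup_{k=1}^n\partial\Omega_k,\qquad
\Sigma_{kl}:=\partial\Omega_k\cap\partial\Omega_l,\quad k\ne l .
\]
The set $\Sigma$ is called the boundary of $\cP$. The graph $G$ of $\cP$ has vertices $1,\dots,n$, and $kl$ is an edge if $\Sigma_{kl}$ has positive surface measure. The chromatic number $\chi$ of $\cP$ is that of $G$. For real $\alpha,\beta^{-1}\in L^\infty(\Sigma)$, the operators $H_{\delta,\alpha}$ and $H_{\delta',\beta}$ with $\delta$- and $\delta'$-interactions on $\Sigma$ are generated in $L^2(\dR^d)$ by the forms
\begin{align}
\ft_{\delta,\alpha}[f]&=\int_{\dR^d}|\nabla f|^2-\sum_{k<l}\int_{\Sigma_{kl}}\alpha|f|^2,
&& f\in H^1(\dR^d),\label{delta}\\
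\ft_{\delta',\beta}[f]&=\sum_{k}\int_{\Omega_k}|\nabla f_k|^2-\sum_{k<l}\int_{\Sigma_{kl}}\frac{|f_k-f_l|^2}{\beta},
&& f\in\bigoplus_k H^1(\Omega_k),\label{deltaprime}
\end{align}
where $f_k:=f|_{\Omega_k}$. Both forms are closed and bounded from below \cite[Proposition 3.1]{BEL}.

Interactions on hypersurfaces are standard models of leaky quantum wires and layers; see \cite{BLL,BEKS,EK} and the references there. J.~Behrndt, P.~Exner and V.~Lotoreichik found that the relation between the two operators depends on the combinatorics of the partition. They proved \cite[Theorem 3.6]{BEL} that for positive $\alpha$ and $\beta$ the condition
\begin{equation}\label{BELcond}
\alpha\beta\le4\sin^2(\pi/\chi)
\end{equation}
implies the existence of a unitary operator $U$ in $L^2(\dR^d)$ with
\begin{equation}\label{opineq}
U^{-1}H_{\delta',\beta}U\le H_{\delta,\alpha}.
\end{equation}
Hence the min--max values satisfy
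\begin{equation}\label{evineq}
\lambda_j(H_{\delta',\beta})\le\lambda_j(H_{\delta,\alpha}),\qquad j\in\dN,
\end{equation}
and results on bound states can be carried over from $\delta$- to $\delta'$-interactions. They also showed that \eqref{BELcond} is sharp for $\chi=2$, and that for $\chi=3$ its right-hand side $3$ cannot be replaced by $4$. For partitions into two domains, strict eigenvalue inequalities were obtained in \cite{LR} and more general interactions were treated in \cite{ER}. Condition \eqref{BELcond} is also used in the recent paper \cite[Proposition 2.4]{Ex}. To our knowledge, the optimal bound has not been found for any $\chi\ge3$. Moreover, the bound \eqref{BELcond} tends to zero as $\chi\to\infty$, so for $d\ge3$ it gives no condition that covers all partitions at once.

Here we solve this problem. The answer is given by the number
\[
c(G)=\frac{2\chi_v(G)}{\chi_v(G)-1},
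\]
where $\chi_v(G)\le\chi$ is the vector chromatic number of D.~Karger, R.~Motwani and M.~Sudan \cite{KMS}. We prove that \eqref{evineq} holds whenever $\alpha\beta\le c(G)$ (Theorem \ref{main}). If $\Sigma$ is compact, the same condition yields \eqref{opineq} (Theorem \ref{unitary}); for non-compact $\Sigma$ we obtain the operator inequality for a finite direct sum of copies of the operators. The operator $U$ of \cite{BEL} multiplies a function by a constant phase on each domain. We replace these phases by unitary matrices from a Clifford algebra and then divide the numbers of negative squares by the size of the matrices (see Remark \ref{method}).

Conversely, let $d\ge3$, let $G$ be any connected graph, and let $\alpha,\beta$ be positive constants with $\alpha\beta>c(G)$. We construct a partition with graph $G$ and compact boundary for which \eqref{evineq} fails already at $j=1$ (Theorem \ref{sharp}). The construction reduces the spectral problem to one for a weighted Laplace matrix of $G$. It follows that the optimal form of \eqref{BELcond} is
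\begin{equation}\label{newcond}
\alpha\beta\le\frac{2\chi}{\chi-1}
\end{equation}
(Corollary \ref{optimal}). Thus \eqref{BELcond} is sharp for $\chi=3$ and is not sharp for any $\chi\ge4$. In particular, $\alpha\beta\le2$ suffices for every partition in every dimension.

\textbf{Notation.} Domains are connected, and graphs are finite and have at least one edge. We write $|D|$ for the volume of a domain and $|\Gamma|$ for the surface measure of a part of its boundary. The spectral measure of a self-adjoint operator $T$ is $E_T(\cdot)$, and $I_s$ is the identity in $\dC^s$. Inequalities between operators are understood in the form sense.

\section{Preliminaries}

\textbf{Negative squares.} Let $T$ be a lower semibounded self-adjoint operator with closed form $\ft$. Its number of negative squares is $\kappa_-(T):=\operatorname{rank}E_T((-\infty,0))$. We also put $\kappa_{\le}(T):=\operatorname{rank}E_T((-\infty,0])$. By the spectral theorem, these numbers are the maximal dimensions of subspaces on which $\ft$ is negative definite and non-positive, respectively. The min--max values are
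\begin{equation}\label{minmax}
\lambda_j(T):=\inf\{\lambda\in\dR:\ \kappa_-(T-\lambda)\ge j\},\qquad j\in\dN .
\end{equation}
They list the eigenvalues below the essential spectrum with multiplicities, and they converge to $\inf\sigma_{\rm ess}(T)$.

\medskip
\textbf{Vector colourings.} Let $G=(V,E)$ be a graph with $n$ vertices.

\begin{defn}[cf.\ \cite{KMS}]
We set
\begin{equation}\label{cG}
c(G):=\max\Bigl\{\min_{kl\in E}|z_k-z_l|^2:\ z_k\in\dR^n,\ |z_k|=1,\ k\in V\Bigr\}.
\end{equation}
The vector chromatic number $\chi_v(G)$ is the least $t\ge2$ for which there are unit vectors with $z_k\cdot z_l\le-1/(t-1)$ for all $kl\in E$.
\end{defn}

Since $|z_k-z_l|^2=2-2z_k\cdot z_l$, we have $c(G)=2\chi_v(G)/(\chi_v(G)-1)$. Suppose that $G$ is coloured with $\chi$ colours. Assigning to the colours the vertices of a regular simplex inscribed in the unit sphere, we get
\begin{equation}\label{simplex}
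c(G)\ge\frac{2\chi}{\chi-1}.
\end{equation}
For the complete graph $K_\chi$ this is an equality, because $|z_1+\dots+z_\chi|^2\ge0$ forces $z_k\cdot z_l\ge-1/(\chi-1)$ for some $k\ne l$.

The next statement is a form of the known dual description of $\chi_v$ (cf.\ \cite{Bilu,Gal}). We prove the version that we need.

\begin{prop}\label{dual}
For every $c'>c(G)$ there are positive numbers $w_{kl}$, $kl\in E$, and $m_k$, $k\in V$, such that $\sum_E w_{kl}=\sum_V m_k=1$ and
\begin{equation}\label{lap}
\sum_{kl\in E}w_{kl}|a_k-a_l|^2\le c'\sum_{k\in V}m_k|a_k|^2,\qquad a\in\dC^V .
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal C\subset\dR^V\times\dR^E$ be the convex cone of all pairs
\[
\bigl((X_{kk})_{k\in V},\ (X_{kk}+X_{ll}-2X_{kl})_{kl\in E}\bigr),
\]
where $X$ is a real positive semidefinite matrix. This cone does not meet the open convex set
\[
\mathcal O:=\{(p,q):\ p_k<1\ (k\in V),\ \ q_{kl}>c(G)\ (kl\in E)\}.
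\]
Indeed, otherwise we could raise the diagonal entries of $X$ to $1$ and obtain the Gram matrix of unit vectors contradicting \eqref{cG}. Hence some non-zero functional $\sum y_kp_k-\sum u_{kl}q_{kl}$ is non-negative on $\mathcal C$ and non-positive on $\mathcal O$.

The second property gives $y_k\ge0$, $u_{kl}\ge0$ and $\sum y_k\le c(G)\sum u_{kl}$. So we may normalize $\sum u_{kl}=1$. The first property, with $X=\operatorname{Re}(aa^*)$, gives $\sum u_{kl}|a_k-a_l|^2\le\sum y_k|a_k|^2$. Therefore, for $\varepsilon>0$,
\[
\sum_{kl\in E}(u_{kl}+\varepsilon)|a_k-a_l|^2\le\sum_{k\in V}(y_k+2n\varepsilon)|a_k|^2 .
\]
Choose $\varepsilon$ with $c(G)+2n^2\varepsilon\le c'$, and let $w$ and $m$ be the normalizations of $(u_{kl}+\varepsilon)$ and $(y_k+2n\varepsilon)$.
\end{proof}

\textbf{Moser's theorem.} Put $Q:=(-\frac12,\frac12)^d$. We will prescribe volumes by means of the following result.

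\begin{prop}[\cite{Mos}]\label{moser}
Let $\rho\in C^\infty(Q)$ be positive, equal to $1$ near $\partial Q$, and such that $\int_Q\rho=1$. Then there is a smooth diffeomorphism $\Phi$ of $Q$ which is the identity near $\partial Q$ and satisfies $\det D\Phi=\rho$.
\end{prop}

\section{Operators with $\alpha\beta\le c(G)$}

\subsection{The case of an arbitrary boundary}
Our comparison theorem reads as follows.

\begin{thm}\label{main}
Let $\cP$ be a Lipschitz partition of $\dR^d$ with graph $G$. Let $\alpha,\beta^{-1}\in L^\infty(\Sigma)$ be real, with $\beta>0$ and $\alpha\beta\le c(G)$ almost everywhere. Then there are $s\in\dN$ and a unitary operator $W$ in $L^2(\dR^d)\otimes\dC^s$ such that
\begin{equation}\label{tensor}
W^{-1}(H_{\delta',\beta}\otimes I_s)W\le H_{\delta,\alpha}\otimes I_s .
\end{equation}
Moreover, for every $\lambda\in\dR$,
\begin{equation}\label{counts}
\kappa_-(H_{\delta,\alpha}-\lambda)\le\kappa_-(H_{\delta',\beta}-\lambda),\qquad
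\kappa_\le(H_{\delta,\alpha}-\lambda)\le\kappa_\le(H_{\delta',\beta}-\lambda).
\end{equation}
In particular, \eqref{evineq} holds and $\inf\sigma_{\rm ess}(H_{\delta',\beta})\le\inf\sigma_{\rm ess}(H_{\delta,\alpha})$.
\end{thm}

\begin{proof}
Put $s:=2^n$ and define Hermitian $s\times s$ matrices $\gamma_1,\dots,\gamma_n$ by
\[
\gamma_j:=\sigma_3^{\otimes(j-1)}\otimes\sigma_1\otimes I_2^{\otimes(n-j)},\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
They satisfy $\gamma_j^2=I_s$ and $\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\ne j$. Hence, for $z\in\dR^n$, the Hermitian matrix $\gamma(z):=\sum_jz^j\gamma_j$ has square $|z|^2I_s$, so that
\begin{equation}\label{cliff}
|\gamma(z)\xi|=|z|\,|\xi|,\qquad \xi\in\dC^s .
\end{equation}
Let $z_1,\dots,z_n$ attain the maximum in \eqref{cG}. We identify $L^2(\dR^d)\otimes\dC^s$ with $L^2(\dR^d;\dC^s)$ and put
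\[
(WF)(x):=\gamma(z_k)F(x),\qquad x\in\Omega_k .
\]
By \eqref{cliff}, $W$ is unitary.

The forms of $H_{\delta,\alpha}\otimes I_s$ and $H_{\delta',\beta}\otimes I_s$ are given by \eqref{delta} and \eqref{deltaprime} on $\dC^s$-valued functions. Take $F\in H^1(\dR^d;\dC^s)$. Then $(WF)_k\in H^1(\Omega_k;\dC^s)$ and $|\nabla(WF)_k|=|\nabla F_k|$. The traces of $F_k$ and $F_l$ coincide on $\Sigma_{kl}$. So for every edge $kl$ we have, almost everywhere on $\Sigma_{kl}$,
\[
\frac{|(WF)_k-(WF)_l|^2}{\beta}=\frac{|\gamma(z_k-z_l)F|^2}{\beta}
=\frac{|z_k-z_l|^2}{\beta}\,|F|^2\ge\alpha|F|^2 .
\]
The remaining sets $\Sigma_{kl}$ have measure zero. Thus $\ft_{\delta',\beta}[WF]\le\ft_{\delta,\alpha}[F]$, which is \eqref{tensor}.

Let $\kappa$ be either $\kappa_-$ or $\kappa_\le$. By \eqref{tensor},
\[
s\,\kappa(H_{\delta,\alpha}-\lambda)=\kappa(H_{\delta,\alpha}\otimes I_s-\lambda)
\le\kappa(H_{\delta',\beta}\otimes I_s-\lambda)=s\,\kappa(H_{\delta',\beta}-\lambda).
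\]
Dividing by $s$ gives \eqref{counts}. The last two assertions follow from \eqref{minmax}.
\end{proof}

By the four colour theorem, $\chi\le4$ for partitions of the plane (see \cite[Section 2.2]{BEL}). Together with \eqref{simplex}, this leads to the following conditions.

\begin{cor}\label{universal}
Let $\beta>0$. Inequalities \eqref{evineq} hold under condition \eqref{newcond}. They hold for every Lipschitz partition if $\alpha\beta\le2$, and for every Lipschitz partition of the plane if $\alpha\beta\le8/3$.
\end{cor}

\begin{rem}\label{method}
The idea of conjugating by a unitary that is constant on each domain is due to \cite{BEL}. There the constants are complex numbers, and $4\sin^2(\pi/\chi)$ is the squared side of the regular $\chi$-gon inscribed in the unit circle. Formula \eqref{cliff} lets us use a sphere of any dimension in place of the circle. The representation of unit vectors by unitary matrices through a Clifford algebra is familiar from Tsirelson's work on Bell inequalities \cite{Tsi}. Tensoring with an identity matrix and cancelling its size in a count of signs of eigenvalues is used for graphs in \cite{EW}.
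\end{rem}

\begin{rem}
The number $c(G)$ can be close to the largest possible value $4$ even when $\chi$ is large. Let the vertices of $G$ be the $r$-element subsets of $\{1,\dots,2r+q\}$, with disjoint subsets adjacent. Then $\chi=q+2$ by Lov\'asz's theorem \cite{Lov}. The centred and normalized indicator vectors of two disjoint subsets have scalar product $-r/(r+q)$. Hence $c(G)\ge4-2q/(r+q)$, which tends to $4$ as $r\to\infty$.
\end{rem}

\subsection{The case of a compact boundary}
For compact $\Sigma$ the factor $\dC^s$ in \eqref{tensor} can be removed.

\begin{thm}\label{unitary}
Under the assumptions of Theorem \ref{main}, let $\Sigma$ be compact. Then \eqref{opineq} holds for some unitary operator $U$ in $L^2(\dR^d)$.
\end{thm}

\begin{proof}
Write $H:=H_{\delta,\alpha}$ and $H':=H_{\delta',\beta}$, and let $B$ be an open ball containing $\Sigma$. Weyl sequences supported outside $B$ show that $[0,\infty)$ lies in the spectrum of both operators.

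The form \eqref{deltaprime}, with $\Omega_k\cap B$ in place of $\Omega_k$, generates an operator $H'_B$ with compact resolvent. Suppose that $\ft_{\delta',\beta}[f]\le0$ and that $f|_B$ is orthogonal to the range of $E_{H'_B}((-\infty,0])$. Then $f|_B=0$ and $\nabla f=0$ outside $\overline B$, so $f=0$. Hence $\kappa_\le(H')\le\kappa_\le(H'_B)<\infty$. By \eqref{counts},
\[
p:=\kappa_\le(H)\le p':=\kappa_\le(H')<\infty .
\]

Let $e_1,\dots,e_p$ and $e'_1,\dots,e'_{p'}$ be orthonormal eigenvectors for the non-positive eigenvalues $\lambda_j(H)$ and $\lambda_j(H')$. For $i\in\dZ$, let $\mathcal K_i$ and $\mathcal K'_i$ be the spectral subspaces of $H$ and $H'$ for the interval $(2^i,2^{i+1}]$. All these subspaces are separable and infinite-dimensional. So there is a unitary operator $U$ such that
\begin{gather*}
Ue_j=e'_j\quad(j\le p),\qquad U\mathcal K_i=\mathcal K'_{i-1}\quad(i\ne0),\\
U\mathcal K_0=\mathcal K'_{-1}\oplus\operatorname{span}\{e'_j:\ p<j\le p'\}.
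\end{gather*}
The subspaces $\dC e_j$ and $\mathcal K_i$ reduce both $H$ and $U^{-1}H'U$, and their orthogonal sum is $L^2(\dR^d)$. On $\dC e_j$ we have $U^{-1}H'U\le H$ by \eqref{evineq}. On $\mathcal K_i$ we have $U^{-1}H'U\le2^i\le H$. Summing over the subspaces gives \eqref{opineq}.
\end{proof}

\section{Operators with $\alpha\beta>c(G)$}

We now show that the condition of Theorem \ref{main} cannot be weakened.

\begin{thm}\label{sharp}
Let $\alpha$ and $\beta$ be positive constants.

$(i)$ Let $d\ge3$, and let $G$ be a connected graph with $\alpha\beta>c(G)$. Then there is a Lipschitz partition of $\dR^d$ with graph $G$ and compact boundary such that
\begin{equation}\label{fail}
\lambda_1(H_{\delta,\alpha})<\lambda_1(H_{\delta',\beta}).
\end{equation}

$(ii)$ Let $\chi\in\{2,3,4\}$ and $\alpha\beta>2\chi/(\chi-1)$. Then \eqref{fail} holds for some Lipschitz partition of $\dR^2$ with chromatic number $\chi$ and compact boundary.
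\end{thm}

\begin{proof}
In case $(ii)$ put $G:=K_\chi$. In both cases write $G=(V,E)$. Choose $c'>c(G)$ and $\varepsilon>0$ with
\begin{equation}\label{choice}
(1+\varepsilon)c'<\alpha\beta,
\end{equation}
and take $w_{kl}$ and $m_k$ from Proposition \ref{dual}.

By a \emph{block} we mean a family $\{D_k\}_{k\in V}$ of disjoint Lipschitz domains in $Q$ whose closures cover $\overline Q$. Its graph has an edge $kl$ if $\Gamma_{kl}:=\partial D_k\cap\partial D_l\cap Q$ has positive measure. We require that every such $\Gamma_{kl}$ contain a \emph{smooth point}, that is, a point near which $\Gamma_{kl}$ is a smooth hypersurface with $D_k$ on one side and $D_l$ on the other.

For $N\ge2$ put $Z_N:=\{1,\dots,N\}^d$ and $\Lambda_N:=(\frac12,N+\frac12)^d$. We will construct Lipschitz partitions $\cP_N$ of $\dR^d$ with the following properties:
\begin{itemize}
\item the boundary of $\cP_N$ lies in $\Lambda_N$ and meets the faces of the cubes $Q+z$, $z\in Z_N$, in a set of surface measure zero;
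\item the restriction of $\cP_N$ to each of these cubes is a translate of a block from a finite list that does not depend on $N$.
\end{itemize}
These properties survive if a block of the list is replaced by another block that coincides with it near $\partial Q$. Indeed, the Lipschitz condition is local, and the domains of $\cP_N$ stay connected because their connected pieces are joined across the faces as before.

In steps (a) and (b) we obtain blocks with graph $G$. In steps (c) and (d) we prescribe their volumes and areas. Steps (e) and (f) contain the spectral estimates.

\textbf{(a)} In case $(ii)$ one block is enough. Divide the disc $\{|x|<\frac14\}$ into $\chi-1$ equal sectors (for $\chi=2$, keep the whole disc), and let the rest of $Q$ be the last domain. The partition $\cP_N$ consists of the translates of the sectors by $z\in Z_N$ and one unbounded domain. Its graph is a union of copies of $K_\chi$ with one common vertex, so its chromatic number is $\chi$. In this case we pass directly to step (c).

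In case $(i)$, fix a spanning tree $\mathcal T$ of $G$ with root $o$. For $k\ne o$ choose open intervals $J_k$ with closures in $(-\frac14,\frac14)$ such that $\overline{J_l}\subset J_k$ if $l$ is a child of $k$, and $\overline{J_l}\cap\overline{J_{l'}}=\emptyset$ if $l\ne l'$ have the same parent. Let $\ell$ be a simple polygonal path with vertex set $Z_N$, made of unit segments parallel to the axes. Put
\[
B_o:=\dR^d,\qquad B_k:=\ell+J_k^{\,d}\quad(k\ne o),\qquad
\Omega_k:=B_k\setminus\bigcup_{l\text{ a child of }k}\overline{B_l}.
\]
Clearly $\overline{B_l}\subset B_k$ if $l$ is a child of $k$. If $l\ne l'$ have the same parent, then $\overline{B_l}\cap\overline{B_{l'}}=\emptyset$. To see this, suppose that $x+a=x'+a'$ with $x,x'\in\ell$, $a\in\overline{J_l}^{\,d}$ and $a'\in\overline{J_{l'}}^{\,d}$. Each of $x,x'$ has at most one non-integer coordinate. Since $d\ge3$, there is an index $i$ with $x_i,x'_i\in\dZ$. Then $a_i-a'_i$ is an integer of modulus less than $\frac12$, so $a_i=a'_i$, which is impossible.

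For $k\ne o$, the set $B_k\cap(Q+z)$ is either a box or the product of a planar L-shaped region and a box. Up to translation, it is determined by the directions of the one or two segments of $\ell$ at $z$. The surfaces $\partial B_k$ are pairwise disjoint and cross the faces of the cubes at right angles. Hence the sets $\Omega_k$ and $\Omega_k\cap(Q+z)$ are Lipschitz. They are connected, because the removed sets are disjoint tubes around arcs and $d\ge3$. We have thus obtained partitions $\cP_N=\{\Omega_k\}_{k\in V}$ with the two properties above, and all their blocks have graph $\mathcal T$.

\textbf{(b)} We add the missing edges of $G$ to each block, one at a time. Let $kl$ be such an edge, and let $k=v_0,v_1,\dots,v_r=l$, $r\ge2$, be the path joining its ends in $\mathcal T$. Since the domains are connected, there is a simple smooth arc in $Q$ which runs through $D_{v_0},\dots,D_{v_r}$ in this order and passes from each to the next transversally at a smooth point. A thin tube around this arc has smooth coordinates $(y,\tau)\in\dR^{d-1}\times\dR$, with $|y|<3$ and $-1<\tau<r$, in which
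\[
D_{v_j}=\{j-1<\tau<j\},\qquad 0\le j\le r .
\]
Put $h(y):=\min\{1,\max\{|y|-1,0\}\}$. We keep $D_{v_0}$ and redefine the other domains inside the tube by
\[
D_{v_j}:=\{(j-1)h(y)<\tau<jh(y)\}\quad(1\le j<r),\qquad
D_{v_r}:=\{(r-1)h(y)<\tau<r\}.
\]
Nothing changes outside the compact set $\{|y|\le2,\ 0\le\tau\le r-1\}$.

Near the sphere $S:=\{|y|=1,\ \tau=0\}$, the intermediate domains $D_{v_1},\dots,D_{v_{r-1}}$ are wedges of positive angle. Elsewhere in the tube their boundaries are locally Lipschitz graphs, and the same is true of the boundaries of $D_{v_0}$ and $D_{v_r}$ throughout the tube. All domains remain connected, since the shell $\{1<|y|<3\}$ is connected for $d\ge3$. The domains $D_k$ and $D_l$ now share the disc $\{|y|<1,\ \tau=0\}$, which consists of smooth points. Any other pair that comes into contact for the first time meets only in the null set $S$. The old interfaces still contain smooth points. So we obtain a block whose graph has gained exactly the edge $kl$.

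After finitely many such operations every block has graph $G$, and hence so has $\cP_N$.

\textbf{(c)} Take a block of the list. Choose a smooth positive function $\rho_0$ on $Q$ which equals $1$ near $\partial Q$ and satisfies $\int_Q\rho_0<\min_km_k$. Add to it non-negative functions from $C_c^\infty(D_k)$, $k\in V$, so that the sum $\rho$ satisfies $\int_{D_k}\rho=m_k$ for all $k$. Then $\int_Q\rho=1$. We replace $D_k$ by $\Phi(D_k)$, with $\Phi$ from Proposition \ref{moser}. Smooth diffeomorphisms preserve Lipschitz domains, smooth points and null sets of the surface measure. So we get a block with the same graph and with
\begin{equation}\label{vol}
|D_k|=m_k,\qquad k\in V .
\end{equation}

\textbf{(d)} Fix $A>0$ so large that $Aw_{kl}\ge|\Gamma_{kl}|$ for all edges and all blocks of the list. For each edge choose a small cylinder around a smooth point of $\Gamma_{kl}$, in which $\Gamma_{kl}$ is the graph $x_d=g(x')$ of a smooth function in suitable orthogonal coordinates. We take these cylinders pairwise disjoint and free of the other domains. Let $\eta\ne0$ be a real smooth function with compact support in the base of the cylinder, and put
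\[
\psi_\nu(x'):=\nu^{-3/2}\,\partial_1\bigl(\eta(x')\sin\nu x_1\bigr).
\]
Then $\int\psi_\nu=0$, while $\|\psi_\nu\|_{L^\infty}\to0$ and $\|\nabla\psi_\nu\|_{L^1}\to\infty$ as $\nu\to\infty$.

Fix a large $\nu$ and replace $g$ by $g+\theta\psi_\nu$, $0\le\theta\le1$. The new surface stays inside the cylinder, so we get a block with the same graph and the same volumes. The area $|\Gamma_{kl}|$ is continuous in $\theta$ and exceeds $Aw_{kl}$ at $\theta=1$. Choosing $\theta$ for each edge of each block, we achieve
\begin{equation}\label{area}
|\Gamma_{kl}|=Aw_{kl},\qquad kl\in E .
\end{equation}
From now on the list of blocks is fixed.

\textbf{(e)} For a block and $f\in\bigoplus_kH^1(D_k)$ put
\[
\mathfrak j[f]:=\sum_{kl\in E}\int_{\Gamma_{kl}}|f_k-f_l|^2,\qquad
\mathfrak d[f]:=\sum_{k\in V}\int_{D_k}|\nabla f_k|^2 .
\]
Write $f=a+u$, where $a$ equals on $D_k$ the mean value $a_k$ of $f_k$. By \eqref{area}, \eqref{lap} and \eqref{vol},
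\[
\mathfrak j[a]=A\sum_{kl\in E}w_{kl}|a_k-a_l|^2\le Ac'\sum_{k\in V}m_k|a_k|^2\le Ac'\|f\|_{L^2(Q)}^2 .
\]
The trace and Poincar\'e inequalities in the domains $D_k$ give $\mathfrak j[u]\le C\,\mathfrak d[f]$, with one constant $C>0$ for the whole list. Put $\beta_0:=C(1+\varepsilon^{-1})$. Since $\mathfrak j[f]\le(1+\varepsilon)\mathfrak j[a]+(1+\varepsilon^{-1})\mathfrak j[u]$, we obtain
\[
\mathfrak d[f]-\beta_0^{-1}\,\mathfrak j[f]\ge-\frac{(1+\varepsilon)c'A}{\beta_0}\,\|f\|_{L^2(Q)}^2 .
\]
We sum this over the cubes $Q+z$, $z\in Z_N$, and discard the gradient term outside $\Lambda_N$. For the operator on $\cP_N$ this yields
\begin{equation}\label{lower}
\lambda_1(H_{\delta',\beta_0})\ge-\frac{(1+\varepsilon)c'A}{\beta_0},\qquad N\ge2 .
\end{equation}

\textbf{(f)} Put $\alpha_0:=\alpha\beta/\beta_0$. By \eqref{area}, the boundary of $\cP_N$ has measure $AN^d$. Let $\varphi_N(x):=\max\{0,1-\operatorname{dist}(x,\Lambda_N)\}$. Then $N^d\le\|\varphi_N\|^2\le(N+2)^d$ and
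\[
\ft_{\delta,\alpha_0}[\varphi_N]\le(N+2)^d-N^d-\alpha_0AN^d .
\]
Hence, by \eqref{choice},
\[
\limsup_{N\to\infty}\lambda_1(H_{\delta,\alpha_0})\le-\alpha_0A
=-\frac{\alpha\beta A}{\beta_0}<-\frac{(1+\varepsilon)c'A}{\beta_0}.
\]
Comparing with \eqref{lower}, we see that \eqref{fail} holds for $\cP_N$ with the strengths $\alpha_0,\beta_0$ when $N$ is large.

Finally, dilate this partition by the factor $t:=\beta/\beta_0$. The operators on the dilated partition with strengths $\alpha_0/t=\alpha$ and $t\beta_0=\beta$ are unitarily equivalent to $t^{-2}H_{\delta,\alpha_0}$ and $t^{-2}H_{\delta',\beta_0}$. This proves \eqref{fail} for the given $\alpha$ and $\beta$.
\end{proof}

Theorems \ref{main}, \ref{unitary} and \ref{sharp}, together with \eqref{simplex} and the equality $c(K_\chi)=2\chi/(\chi-1)$, give the following criteria.

\begin{cor}\label{optimal}
Let $\alpha$ and $\beta$ be positive constants. Inequalities \eqref{evineq} hold

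$(i)$ for all Lipschitz partitions of $\dR^d$, $d\ge3$, with a given connected graph $G$ if and only if $\alpha\beta\le2\chi_v(G)/(\chi_v(G)-1)$;

$(ii)$ for all Lipschitz partitions of $\dR^d$ with a given chromatic number $\chi\ge2$ (where $\chi\le4$ if $d=2$) if and only if $\alpha\beta\le2\chi/(\chi-1)$;

$(iii)$ for all Lipschitz partitions of $\dR^2$ if and only if $\alpha\beta\le8/3$;

$(iv)$ for all Lipschitz partitions of $\dR^d$, $d\ge3$, if and only if $\alpha\beta\le2$.

In each case the same condition is necessary and sufficient for every partition of the class with compact boundary to admit a unitary operator $U$ satisfying \eqref{opineq}.
\end{cor}

\end{document}
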